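\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\twr}{twr}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\title{Tower-Type Ramsey Bounds via Layered Palette Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $r_k(\mathcal F,n)$ be the Ramsey number of a family $\mathcal F$ of $k$-graphs versus a clique of order $n$. Bai, Hu, Liu and Wang used palettes to bound these numbers from below, and determined the order of the top of the tower for the Erd\H{o}s--Hajnal function $r_k(k+1,t;n)$ when $3\le t\le k-2$. We strengthen their results in three ways.

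First, we prove $r_5(6,4;n)>2^{2^{\Omega(n\log n)}}$ and $r_k(k+1,k-1;n)>\twr_{k-2}(\Omega(n^{3/2}\log n))$ for $k\ge6$. This gives the lower bound conjectured by Erd\H{o}s and Hajnal for $t=k-1$, where the earlier bound had $n^{1/4}$ at the top. Second, we improve the exponent in their theorem on the families $\mathcal H_{k,r}$ by a power of $n$. Third, we prove a tower-type version of that theorem with the best possible height. The same construction shows that for $k\ge5$ every $k$-uniform tight cycle whose length is not divisible by $k$ has Ramsey number at least $\twr_{k-2}(n^{\Omega(1)})$, within one exponential of the upper bound.
\end{abstract}

\section{Introduction}
For a family $\mathcal F$ of $k$-uniform hypergraphs ($k$-graphs), let $r_k(\mathcal F,n)$ be the least $N$ such that every $k$-graph on $N$ vertices contains a member of $\mathcal F$ or an independent set of size $n$. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. The argument of Erd\H{o}s and Rado~\cite{ER} gives $r_k(F,n)\le\twr_{k-1}(n^{O(1)})$ for every fixed $F$. Throughout, $n$ is large and all constants may depend on the other parameters.

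Let $H_t$ be the $k$-graph with $k+1$ vertices and $t$ edges, and write $r_k(k+1,t;n)=r_k(H_t,n)$. The following conjecture dates from 1972; we state it as in~\cite[Conjecture~1]{MS}.

\begin{conjecture}[Erd\H{o}s and Hajnal~\cite{EH}]\label{conj}
For $2\le t\le k$, we have $r_k(k+1,t;n)\ge\twr_{t-1}(\Omega(n))$.
\end{conjecture}

Mubayi and Suk~\cite{MS} proved the conjecture for $t\le k-2$, and showed that
\begin{equation}\label{upper}
r_k(k+1,t;n)\le\twr_{t-1}\bigl(O(n^{k-t+1}\log n)\bigr)\qquad(3\le t\le k).
\end{equation}
Bai, Hu, Liu and Wang~\cite{BHLW} proved that \eqref{upper} is sharp for $t=3$ and for $4\le t\le k-2$. Mulrenin and Pohoata~\cite{MP} did so independently when $t=3$ or $k-t$ is even, and $k=t=3$ is due to Fox and He~\cite{FH}. For $t=k-1$, Mubayi, Suk and Zhu~\cite{MSZ} found the tower height by proving the lower bound $\twr_{k-2}(\Omega(n^{1/4}))$. For $t=k\ge4$ the height is unknown~\cite{FHLL}.

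Our first result proves Conjecture~\ref{conj} for $t=k-1$, in a stronger form.

\begin{theorem}\label{thm:EH}
We have $r_5(6,4;n)>2^{2^{\Omega(n\log n)}}$, and for every $k\ge6$,
\[
r_k(k+1,k-1;n)>\twr_{k-2}\bigl(\Omega(n^{3/2}\log n)\bigr).
\]
\end{theorem}

The results of~\cite{BHLW} come from a general theorem on forbidden families. For a $k$-graph $F$, let $\Gamma_s(F)$ be the graph on $E(F)$ that joins edges with at least $s$ common vertices, and let $\Gamma_s(F;v)$ be its restriction to the edges through $v$. For $2\le r\le k-2$, the family $\mathcal H_{k,r}$ consists of the non-$k$-partite $F$ without isolated vertices for which $\Gamma_{r+1}(F)$ and all the graphs $\Gamma_r(F;v)$ are connected. It is shown in~\cite{BHLW} that $r_k(\mathcal H_{k,r},n)>2^{\Omega(n^{r-1}\log n)}$. We replace the logarithm by a power of $n$.

\begin{theorem}\label{thm:H}
For $2\le r\le k-2$, we have $r_k(\mathcal H_{k,r},n)>2^{\Omega(n^{r-1+\gamma})}$, where $\gamma=(r+1)/\binom kr$.
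\end{theorem}

For many members of $\mathcal H_{k,r}$ the true growth is of tower type. Let $C_\ell^{(k)}$ be the tight cycle of length $\ell>k$. Its Ramsey number is polynomial when $k\mid\ell$. For $k\nmid\ell$ and large $\ell$, only single exponential lower bounds were known, and the question whether the tower height grows with $k$ was left open; see~\cite{MR,MSsurvey}.

\begin{theorem}\label{thm:cycle}
If $\ell>k\ge5$ and $k\nmid\ell$, then $r_k(C_\ell^{(k)},n)>\twr_{k-2}(n^{\Omega(1)})$.
\end{theorem}

Let $F_{\ell,k,d}$ be $C_\ell^{(k)}$ with $d$ consecutive edges deleted. The bound obtained for it in~\cite{BHLW} is $2^{\Omega(n^{k-d-2}\log n)}$. We improve this in every case, and find the exact height for two residue classes.

\begin{theorem}\label{thm:minus}
Let $1\le d\le k-3$, $\ell\ge2k+1$ and $k\nmid\ell$, and put $F=F_{\ell,k,d}$.
\begin{enumerate}
\item[(i)] $r_k(F,n)>2^{\Omega(n^{k-d-2+(d+1)/k})}$.
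\item[(ii)] If $k\nmid2\ell$ and $k\ge2d+6$, then $r_k(F,n)>\twr_{k-2d-4}(\Omega(n))$.
\item[(iii)] If $d\ge2$, $\ell\ge k^2$ and $\ell\equiv\pm1\pmod k$, then $r_k(F,n)=\twr_{k-d}(n^{\Theta(1)})$.
\end{enumerate}
\end{theorem}

Behind these bounds is a general statement. A \emph{$j$-walk} is a sequence of edges in which consecutive edges share at least $j$ vertices, and a $(k-1)$-walk is \emph{tight}. Each step of a tight walk gives a bijection between two edges that fixes their intersection. The composition of these bijections is the \emph{transport} of the walk.

\begin{definition}
Let $1\le h\le s\le k-1$. An \emph{$(s,h)$-twist} is a tight walk from $e$ to $e'$, with $|e\cap e'|\ge s$, whose transport $\tau$ satisfies $\tau(u_{i-1})=u_i$ for all $i\in[h]$, for some distinct $u_0,\dots,u_h\in e$. Let $\mathcal T_{k,s,h}$ be the family of $k$-graphs that contain an $(s,h)$-twist.
\end{definition}

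\begin{theorem}\label{thm:twist}
Let $1\le h\le k-3$ and $h\le s\le k-1$. There is $\theta>0$ such that
\[
r_k(\mathcal T_{k,s,h},n)>\twr_{h+1}(\Omega(n^\theta)).
\]
If $h=1$ or $h\le k-4$, one may take $\theta=\min\{k-h-1,\ (s-h+1)(1-\frac1{k-h+1})\}$.
\end{theorem}

A walk once through the edges of $H_{h+2}$ is a $(k-1,h)$-twist with $h+1$ steps. By \eqref{upper}, the height $h+1$ is therefore best possible for all $s$ and $h$ in the theorem. For $s=k-1$ and $h\le k-4$, the top is also optimal up to a factor $\log n$.

Several ingredients have earlier sources. Our first palette extends the construction of Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite[Section~2]{CFG}, who treated the case $s=1$ of Lemma~\ref{lem:pal}. Our second combines the face coloring of~\cite{MS} with the blow-up links of Conlon, Fox and Sudakov~\cite{CFS}. Stepping up is due to Erd\H{o}s and Hajnal (see~\cite{EHR}), and our patterns are variants of the zigzags in~\cite{MS,BHLW}. The idea of letting an auxiliary coloring select the non-monotone edges of a $5$-graph is from~\cite{MSZ}. Permutations along tight walks were used for Tur\'an problems by Sankar~\cite{Sankar}.

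\medskip\noindent\textit{Organization.} Section~\ref{s:pre} collects tools and Section~\ref{s:con} gives the constructions. Section~\ref{s:ex} shows that they avoid the forbidden configurations, and Section~\ref{s:ind} bounds their independence numbers. The theorems are deduced in Section~\ref{s:main}.

\section{Terminology and Preliminary Results}\label{s:pre}
\subsection{Notation}
All vertex sets are linearly ordered. We write $\rho_e(v)\in[k]$ for the position of $v$ in the $k$-set $e$, and $\rho_e(S)$ for the set of positions of $S\subseteq e$. A \emph{face} of $e$ is a $(k-1)$-subset. A \emph{component} is a maximal set of edges joined by tight walks. The independence number of $H$ is $\alpha(H)$.

\subsection{Two standard tools}
We use Janson's inequality~\cite[Theorem~2.14]{JLR}. Suppose that each event $A_i$ says that a given set of independent Bernoulli variables all equal $1$. Let $X$ count the events that occur, let $\mu=\mathbb EX$, and let $\Delta$ be the sum of $\mathbb P(A_i\cap A_j)$ over the ordered pairs that share a variable, including $i=j$. Then $\mathbb P(X\le\mu/2)\le\exp(-\mu^2/(8\Delta))$.

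\begin{lemma}\label{lem:blow}
If $F$ is contained in a blow-up of $H$, then $r_k(F,n)\le r_k(H,n)^{O(1)}$.
\end{lemma}
\begin{proof}
Put $m=r_k(H,n)$ and $v=|V(H)|$. In an $N$-vertex $k$-graph with $\alpha<n$, every $m$-set contains a copy of $H$, so at least $(N/m)^v$ sets of size $v$ span a copy. Some partition into $v$ classes, indexed by $V(H)$, places a $v^{-v}$ fraction of these copies correctly. By a theorem of Erd\H{o}s~\cite{Er}, there is $\varepsilon=\varepsilon(v,b)>0$ such that a large $v$-graph with $N^{v-\varepsilon}$ edges contains a complete $v$-partite $v$-graph with parts of size $b$. Apply this with $b=|V(F)|$ and $N=m^C$ for a large constant $C$.
\end{proof}

\subsection{Binary strings}
Order $V=\{0,1\}^N$ lexicographically. The \emph{level} $\delta(x,y)$ is the first coordinate where $x$ and $y$ differ. For $x<y<z$ we have $\delta(x,y)\ne\delta(y,z)$ and $\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}$. Complementing all coordinates reverses the order and preserves levels; we call this the \emph{mirror}.

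The \emph{levels} of $X=\{x_1<\dots<x_m\}$ are $\delta_i=\delta(x_i,x_{i+1})$. We call $X$ \emph{increasing} or \emph{decreasing} if this sequence is. A set is increasing exactly when all its triples are, and then $\delta(x_i,x_j)=\delta_i$ for all $j>i$. The least level of $X$ occurs once and divides $X$ into parts $X'<X''$. We say that $X$ has \emph{split} $p|q$, where $p=|X'|$ and $q=|X''|$.

The \emph{left classes} of $v\in X$ are obtained by grouping the vertices $x<v$ of $X$ by the value of $\delta(x,v)$, which is the level of the class. They are intervals of $X$ whose levels increase from left to right. \emph{Right classes} are defined symmetrically. A class is \emph{heavy} if it has at least two elements. The \emph{type} of $X$ lists the sizes of the left classes of $\max X$ from left to right. Thus an increasing set has type $(1,\dots,1)$ and a decreasing $m$-set has type $(m-1)$.

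\begin{lemma}\label{lem:size}
If every vertex of $X$ has at most $D$ classes, and at most $a$ heavy left classes, then $|X|\le(D+1)^{a+1}$. If each also has at most $a'$ heavy right classes, then $|X|\le2^{a+a'}(D+1)$.
\end{lemma}
\begin{proof}
Use induction on $D$. If $|X|\ge2$, split $X$ into $X'<X''$. Each part is a class of every vertex of the other, so both parts satisfy the hypothesis with $D-1$. If $|X'|\ge2$, then $X''$ satisfies it with $a-1$; if $|X''|\ge2$, then $X'$ satisfies it with $a'-1$. Hence $|X|\le D^{a+1}+D^a$ in the first statement. In the second, $|X|\le1+2^{a+a'}D$ if a part is a singleton, and $|X|\le2\cdot2^{a+a'-1}D$ otherwise.
\end{proof}

\section{The Construction}\label{s:con}
\subsection{Two random palettes}
We state the two basic lemmas and give their constructions. The bounds on the independence numbers are proved in Section~\ref{s:ind}.

\begin{lemma}\label{lem:pal}
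Let $1\le s\le j\le k-1$. Put $\gamma=(k-s)/\binom kj$ if $s<j$, and $\gamma=0$ if $s=j$. There is a $k$-graph $H$ on $2^{\Omega(n^{s-1+\gamma})}$ vertices, with $\alpha(H)<n$, that has the following property. If $e,e'$ are joined by a $j$-walk and $|e\cap e'|\ge s$, then $\rho_e(v)=\rho_{e'}(v)$ for all $v\in e\cap e'$.
\end{lemma}

Let $L=\lfloor n^\gamma\rfloor$ and $\varepsilon=1/(4\binom kj)$. Put $p=\varepsilon/L$ if $s<j$, and $p=1$ if $s=j$. For each $a\in[L]$, take a uniformly random map $f_a:\binom{[N]}s\to\binom{[k]}s$, and for each $j$-set $T$ a Bernoulli variable $\xi_{T,a}$ with mean $p$. All choices are independent. The \emph{label} of $T$ is the least $a$ with $\xi_{T,a}=1$, if there is one. A $k$-set $e$ is an edge if, for some $a$, all its $j$-subsets have label $a$ and $f_a(S)=\rho_e(S)$ for all $S\in\binom es$.

Edges joined by a $j$-walk use the same $a$. A common $s$-subset then occupies the same positions in both, and so does each of its vertices. This gives the stated property.

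\begin{lemma}\label{lem:links}
Let $m$ be large and $61\le\omega\le\sqrt m$. There are a $4$-graph $\Psi$ on $[N]$, with $\log N=\Omega(\omega m\log m)$ and $\alpha(\Psi)<m$, and $K_\omega$-free graphs $J_z$ on $\{z+1,\dots,N\}$, such that
\begin{enumerate}
\item[(i)] every $5$-set spans at most two edges of $\Psi$;
\item[(ii)] if $e\in\Psi$ and $z=\min e$, then $e\setminus\{z\}$ is a triangle of $J_z$.
\end{enumerate}
\end{lemma}

Put $p=m^{-1/7}$, $q=\lfloor m^{(\omega-1)/15}\rfloor\ge m^4$ and $u=\lfloor m/4\rfloor$. The random graph $G(q,p)$ has at most $q^\omega p^{\binom\omega2}=o(1)$ copies of $K_\omega$ in expectation. By Janson's inequality, a fixed $u$-set spans fewer than $\frac12\binom u3p^3$ triangles with probability $\exp(-\Omega(m^2p))$, which is $o(q^{-u})$. So we may fix a $K_\omega$-free graph $J$ on $[q]$ in which every $u$-set spans $\Omega(m^3p^3)$ triangles.

Let $N=\lfloor q^{m/50}\rfloor$. Take independent uniform maps $\phi_z:[N]\to[q]$ for $z\in[N]$, and $f:\binom{[N]}3\to[4]$. Join $x,y$ in $J_z$ if $\phi_z(x)\phi_z(y)\in J$; then $J_z$ is $K_\omega$-free. A $4$-set $e$ is an edge of $\Psi$ if it satisfies (ii) and $f(e\setminus\{v\})=\rho_e(v)$ for all $v\in e$. If two edges in a $5$-set omit its $i$th and $i'$th vertices, with $i<i'$, then their common face gives $i=i'-1$. This proves (i).

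\subsection{Lifts and patterns}
For a $(k-1)$-graph $H$ on $[N]$, let $H\up$ consist of the increasing $k$-subsets of $V=\{0,1\}^N$ whose levels form an edge of $H$. Let $H\dn$ be the mirror of $H\up$.

For $k\ge5$, the \emph{patterns} are the following types of $k$-sets:
\[
P_k=(2,\dots,2,1)\ \text{ and }\ P_k'=(1,2,\dots,2)\quad(k\text{ even}),\qquad P_k=(1,2,\dots,2,1)\quad(k\text{ odd}).
\]
We use the same symbols for the $k$-graphs formed by all subsets of $V$ of these types, and a bar for their mirrors. The \emph{blocks} of such a set $e$ are the left classes of $\max e$, with $\max e$ added to the last class. Their sizes are $(2,\dots,2)$, $(1,2,\dots,2,3)$ and $(1,2,\dots,2)$ respectively, and there are at least three of them.

\begin{lemma}\label{lem:pattern}
For every component of a pattern, $V$ can be partitioned into intervals so that the blocks of each edge of the component are its intersections with these intervals.
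\end{lemma}
\begin{proof}
Let $e$ have blocks $B_1<\dots<B_m$. For $i<m$ with $|B_i|=2$, let $w_i$ be the longest common prefix of a vertex of $B_i$ and a vertex of $B_m$; it does not depend on the choices. The vertices of $B_i$ begin with $w_i0$, later blocks begin with $w_i1$, and earlier blocks precede all strings beginning with $w_i$. So these words determine a suitable partition for $e$.

It remains to see that two edges with a common face $g$ have the same words. Deleting a vertex of $B_i$ lowers the $i$th entry of the type by one, zero entries being dropped. Different $i$ give different types. Hence the blocks of the two edges have the same intersections with $g$. Every block of size at least two meets $g$, so the words agree.
\end{proof}

\begin{lemma}\label{lem:faces}
Let $k\ge6$ and let $P$ be a pattern. Increasing $k$-sets, decreasing $k$-sets, edges of $P$ and edges of $\overline P$ form four families, no two of which have a common face.
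\end{lemma}
\begin{proof}
The type of a face of $P$ has largest entry $2$, so the face is not monotone. Its split has a left part of size at most $2$, whereas a face of $\overline P$ has a right part of size at most $2$. Both cannot hold, since $k-1\ge5$. Increasing and decreasing sets share no triple.
\end{proof}

\subsection{Two $5$-graphs}
Take $\Psi$ and the graphs $J_z$ from Lemma~\ref{lem:links}. Let $\mathcal P$ consist of the $5$-sets of type $(1,2,1)$ whose three classes have levels $z<y<w$ with $yw\notin J_z$. Let $\mathcal Q$ consist of the $5$-sets with split $3|2$, at level $z$ say, whose left triple either is increasing or has its two levels nonadjacent in $J_z$. Define
\[
G_1=\Psi\up\cup\Psi\dn\cup\mathcal P\cup\overline{\mathcal P},\qquad G_2=\Psi\up\cup\Psi\dn\cup\mathcal P\cup\mathcal Q.
\]
The graph $G_2$ is not claimed to be $H_4$-free. It satisfies a weaker, asymmetric condition, which is enough for the next lift.

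\section{Excluding Forbidden Configurations}\label{s:ex}
\subsection{Layers}
\begin{definition}
A $k$-graph is \emph{layered} if each component is given a partition of the positions $[k]$ into at least three intervals, called \emph{layers}, with two properties. All layers but the first and last have size at most $2$. If two edges of the component share a face, then each vertex of that face lies in the same layer in both.

The \emph{cuts} are the largest elements of the layers other than the last. The graph has \emph{parity} $x$ if every component has a cut congruent to $x$ modulo $2$. It is \emph{$(s,h)$-rigid} if each component has integers $a,a'\ge0$ and $b\in\{1,2\}$, with $a+a'+b\le h$, such that
\begin{enumerate}
\item[(R1)] the first layer has size at most $a+b$, the last at most $a'+b$, and the others at most $b$;
\item[(R2)] if two edges of the component share at least $s$ vertices, then each shared vertex other than the first $a$ and the last $a'$ lies in the same layer in both.
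\end{enumerate}
\end{definition}

In a layered graph, the two vertices exchanged by a step of a tight walk lie in the same layer, so transports preserve layers. The properties above pass to subgraphs and to unions of graphs with no common face. They also pass to mirrors, except that a cut $c$ becomes $k-c$.

For $j=k-1$, the graph of Lemma~\ref{lem:pal} is $(s,1)$-rigid with singleton layers. By Lemma~\ref{lem:pattern}, every pattern is layered by its blocks, and $P_k$ is $(s,h)$-rigid for all $s$ and all $h\ge2$, with $a=a'=0$ and $b=2$.

\begin{lemma}\label{lem:lift}
If a $(k-1)$-graph $H$ is layered, then so is $H\up$, and each component of $H\up$ has the cuts of some component of $H$. If $H$ is $(s,h)$-rigid, then $H\up$ is $(s+1,h+1)$-rigid.
\end{lemma}
\begin{proof}
Let $e,e'\in H\up$ and $e\cap e'=\{x_1<\dots<x_m\}$. For $i<m$, the level $\delta(x_i,x_{i+1})$ belongs to both corresponding edges of $H$, where it has positions $\rho_e(x_i)$ and $\rho_{e'}(x_i)$. In particular, each component of $H\up$ maps into one component of $H$. Give it the layers of that component, with $k$ added to the last layer.

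If $m=k-1$, then $x_1,\dots,x_{k-2}$ keep their layers because $H$ is layered, and $x_{k-1}$ lies in the last layer in both edges. If $m\ge s+1$, then (R2) for $H$ shows that $x_i$ keeps its layer for $a<i\le m-1-a'$. So (R1) and (R2) hold with $a,a'+1,b$.
\end{proof}

\subsection{Twists and cycles}
\begin{lemma}\label{lem:notwist}
An $(s,h)$-rigid $k$-graph has no $(s,h)$-twist.
\end{lemma}
\begin{proof}
Suppose that $e,e',u_0,\dots,u_h$ form a twist. The layer of $u_i$ in $e'$ is then the layer of $u_{i-1}$ in $e$. List $R=\{u_1,\dots,u_h\}\subseteq e\cap e'$ as $x_1<\dots<x_h$. By (R2), each of $x_{a+1},\dots,x_{a+b}$ lies in the same layer in $e$ and $e'$.

Suppose that two of these lie in different layers, and consider a cut between them. Every vertex of $R$ is on the same side of this cut in $e$ as in $e'$. Hence $u_{i-1}$ and $u_i$ are on the same side in $e$ for all $i$, so all of $R$ is on one side, a contradiction.

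Otherwise they lie in one layer $B$. By (R1), the same subset $R_B\subseteq R$ fills $B$ in both edges. Indeed, it is $\{x_1,\dots,x_{a+b}\}$ if $B$ is first, $\{x_{a+1},\dots,x_h\}$ if $B$ is last, and $\{x_{a+1},\dots,x_{a+b}\}$ otherwise. Thus $u_i\in R_B$ implies $u_{i-1}\in R_B$. This is impossible because $u_0\notin R$.
\end{proof}

\begin{lemma}\label{lem:nocycle}
A layered $k$-graph of parity $1$ contains no $C_\ell^{(k)}$ with $k\nmid\ell$.
\end{lemma}
\begin{proof}
Let $v_i$, $i\in\mathbb Z_\ell$, be such a cycle. The vertex $v_i$ lies in the same layer $B(i)$ in all edges of the cycle that contain it, and $B(i+k)=B(i)$. So $B$ has period $g=\gcd(k,\ell)$, and the size of every layer is divisible by $k/g\ge2$. Some layer has size at most $2$, so $k/g=2$. Then every cut is even, a contradiction.
\end{proof}

Put $r=k-d-1$. The edges of $F_{\ell,k,d}$ are the sets of $k$ consecutive terms of a sequence $w_1,\dots,w_{\ell+r}$ in which $w_{\ell+i}=w_i$ for $i\in[r]$. Let $e$ and $e'$ be the first and last edges, and index the vertices of $e$ as $\bar w_i$, $i\in\mathbb Z_k$. The transport along the sequence satisfies
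\begin{equation}\label{shift}
\tau(\bar w_{i+\ell})=\bar w_i\qquad(i\in[r]).
\end{equation}

\begin{lemma}\label{lem:nominus}
If $k\nmid2\ell$ and $h=r-d-4\ge1$, then an $(r,h)$-rigid $k$-graph contains no $F_{\ell,k,d}$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $B(i)$ be the layer of $\bar w_i$ in $e$. For $i\in[r]$, the layer of $w_i$ in $e'$ is $B(i+\ell)$. List $w_1,\dots,w_r$ as $x_1<\dots<x_r$. At least $r-h-2=d+2$ indices $t$ satisfy $a+b<t\le r-a'-b$, while at most $d+1$ values $i\in[r]$ have $i+\ell\notin[r]$ modulo $k$. So we may choose such a $t$ with $x_t=w_i$ and $i'\equiv i+\ell$ for some $i'\in[r]$.

By (R1) and (R2), the layer $B(i)=B(i+\ell)$ of $x_t$ is neither first nor last, so it has size at most $2$. It contains $w_{i'}$ in $e$, so $w_{i'}=x_{t\pm1}$, and (R2) applies to $w_{i'}$ as well. Hence $B(i)=B(i+\ell)=B(i+2\ell)$. These three residues are distinct, a contradiction.
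\end{proof}

\subsection{Sets of $k+1$ vertices}
A $k$-graph is $H_{k-1}$-free exactly when every $(k+1)$-set $Y$ contains at least three non-edges. Call it \emph{weakly free} if this holds when the subset $Y\setminus\{\max Y\}$ is counted twice.

\begin{lemma}\label{lem:weak}
Let $k\ge6$. If a $(k-1)$-graph $H$ is weakly free, then $H\up\cup H\dn\cup P_k\cup\overline{P_k}$ is $H_{k-1}$-free.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:faces}, the edges inside a $(k+1)$-set $Y$ belong to just one of the four graphs, which by symmetry is $P_k$ or $H\up$. In the first case, the vertices omitted by these edges lie in one interval of Lemma~\ref{lem:pattern}. That interval contains at most three vertices of $Y$, so there are at most $3\le k-2$ edges. In the second case, if $Y$ has a decreasing triple, then each edge omits one of its vertices, and again there are at most three. Otherwise $Y$ is increasing. Its $k$-subsets then correspond to the $(k-1)$-subsets of its $k$ levels, and the subset omitting the largest level occurs twice. So $Y$ contains at least three non-edges.
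\end{proof}

\begin{lemma}\label{lem:six}
The graph $G_1$ is $H_4$-free, and $G_2$ is weakly free.
\end{lemma}
\begin{proof}
Let $Y=\{y_1<\dots<y_6\}$ have least level $z$, and put $Y_i=Y\setminus\{y_i\}$. If $Y$ is monotone, its six $5$-subsets correspond to the $4$-subsets of its levels with one repetition. At most three are edges, by Lemma~\ref{lem:links}(i). So assume that $Y$ is not monotone. No edge of either graph has split $2|3$, which settles the case where $Y$ has split $2|4$ or $3|3$.

\emph{Suppose that $Y$ has split $1|5$.} For a $4$-set $S\subseteq Y_1$, the set $\{y_1\}\cup S$ is an edge only if $S$ is increasing or has split $2|2$. Lemma~\ref{lem:links}(ii) and the definition of $\mathcal P$ give the following observation.
\begin{quote}
$(*)$ Let $\{y_1\}\cup S\in\Psi\up$ and let $S'\subseteq Y_1$ have split $2|2$. If the last two levels of $S'$ are levels of $S$, then $\{y_1\}\cup S'$ is a non-edge.
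\end{quote}
We distinguish cases by the split of $Y_1$.
\begin{itemize}
\item Split $4|1$. Then $Y_2,\dots,Y_5$ are non-edges.
\item Split $3|2$. Then $Y_5$ and $Y_6$ are non-edges, which suffices for $G_2$. In $G_1$, the set $Y_1$ is a third.
\item Split $2|3$. Then $Y_1$ is a non-edge, and $Y_2,Y_3$ have the same levels. Either both are non-edges, or both lie in $\Psi\up$ and $(*)$ shows that $Y_4,Y_5,Y_6$ are non-edges.
\item Split $1|4$. Put $U=\{y_3,\dots,y_6\}$. For $i\ge3$, the set $Y_i$ is an edge only if $U\setminus\{y_i\}$ is increasing. If $U$ has split $3|1$, then $Y_3,Y_4,Y_5$ are non-edges. If it has split $2|2$, then $Y_5,Y_6$ are non-edges, and by $(*)$ so is one of $Y_2,Y_3$. If it has split $1|3$, then $\{y_4,y_5,y_6\}$ is decreasing because $Y$ is not monotone. So $Y_1,Y_2,Y_3$ have type $(1,1,2)$ and are non-edges.
\end{itemize}
Since $G_1$ is its own mirror, this finishes the proof for $G_1$. Two cases remain for $G_2$, in which every edge with split $4|1$ lies in $\Psi\dn$.

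\emph{Suppose that $Y$ has split $4|2$.} The sets $Y_5,Y_6$ have the same levels, and we are done if both are non-edges. Otherwise both lie in $\Psi\dn$. Then every triple in $\{y_1,\dots,y_4\}$ is decreasing and has its levels adjacent in $J_z$. So $Y_1,\dots,Y_4$ are not in $\mathcal Q$ and are non-edges.

\emph{Suppose that $Y$ has split $5|1$.} For $i\le5$, the set $Y_i$ is an edge only if it is decreasing. The set $Y_6$ is not decreasing, so it contains an increasing triple. If $Y_6$ has split $4|1$, then it is a non-edge, as is every other $Y_i$ containing that triple. Otherwise at least three $4$-subsets of $Y_6$ do not have split $3|1$, and these give three non-edges.
\end{proof}

\section{Counting Independent Sets}\label{s:ind}
\subsection{The palettes}
\begin{proof}[Proof of Lemma~\ref{lem:pal}]
We first note that
\begin{equation}\label{gamma}
\gamma\tbinom ij\le i-s\qquad(s\le i\le k).
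\end{equation}
This is clear if $s=j$ or $i<j$. For $s<j\le i$, the ratio $(i-s)/\binom ij$ is nonincreasing in $i$, because $i+1-j\le j(i-s)$, and it equals $\gamma$ at $i=k$.

Fix an $n$-set $W$ and disjoint subsets $W_1<\dots<W_k$ of size $w=\lfloor n/k\rfloor$. We consider only sets that meet each $W_i$ at most once. Reveal $f_a$ and the variables $\xi_{T,a}$ in rounds $a=1,\dots,L$. A $k$-set is \emph{available} in round $a$ if none of its $j$-subsets has a smaller label. Let $\mathcal E_a$ be the event that at least $w^k/2$ sets are available in round $a$.

If $s=j$, there is one round and $\mathcal E_1$ holds. If $s<j$, each $j$-set receives a label independently with probability at most $\varepsilon$. By Chernoff's inequality, with probability $1-\exp(-\Omega(n^j))$, at most $2\varepsilon w^j$ sets are labelled for each choice of $j$ parts. Then all the events $\mathcal E_a$ hold.

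Condition on an outcome of the earlier rounds for which $\mathcal E_a$ holds. An available set becomes an edge if $\xi_{T,a}=1$ for all its $j$-subsets $T$, and $f_a(S)$ is the set of indices of the parts met by $S$ for all its $s$-subsets $S$. These events have the form required in Janson's inequality, with
\[
\mu=\Theta\bigl(n^kp^{\binom kj}\bigr),\qquad \Delta=O\Bigl(\sum_{i=s}^kn^{2k-i}p^{2\binom kj-\binom ij}\Bigr).
\]
By \eqref{gamma}, $\mu^2/\Delta=\Omega(\min_{i}n^ip^{\binom ij})=\Omega(n^s)$. So the round creates no edge in $W$ with probability $\exp(-\Omega(n^s))$. Since $Ln^s\le n^j$ by \eqref{gamma}, the set $W$ is independent with probability $\exp(-\Omega(Ln^s))$. A union bound over at most $N^n$ sets succeeds for $\log N=cn^{s-1+\gamma}$ and small $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
Fix an $m$-set $W$. Let $W'$ consist of its first $\lfloor m/2\rfloor$ elements, and let $W''=W\setminus W'$. Call $z\in W'$ \emph{poor} if $\phi_z$ takes fewer than $u$ values on $W''$. As $m\le q^{1/4}$, this has probability at most $q^u(u/q)^{m/2}\le q^{-m/8}$. By independence, there are $u$ or more poor vertices with probability at most $2^mq^{-um/8}\le q^{-m^2/40}$.

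Otherwise at least $u$ vertices $z\in W'$ are not poor, and for each of them $W''$ spans $\Omega(m^3p^3)$ triangles of $J_z$. This gives $\Omega(m^4p^3)$ subsets of $W$ that satisfy (ii). Each shares a face with at most $4m$ others, so we can select $\Omega(m^3p^3)=\Omega(m^{18/7})$ of them with no common faces. Over the choice of $f$, these become edges independently with probability $4^{-4}$. None does with probability $\exp(-\Omega(m^{18/7}))\le q^{-m^2/40}$, since $\log q\le\sqrt m\log m$. Finally, $2N^mq^{-m^2/40}<1$.
\end{proof}

\subsection{The lifted graphs}
Let $\alpha(H)<n$. In an independent set of $H\up$, every vertex $v$ has fewer than $n$ left classes. Indeed, if the levels of $k-1$ classes formed an edge of $H$, then one vertex from each, together with $v$, would form an edge of $H\up$. In an independent set of a pattern, every vertex has fewer than $k$ heavy left classes. The mirror statements also hold. Lemma~\ref{lem:size} now gives, for $(k-1)$-graphs $H,H'$ with independence numbers below $n$ and any pattern $P$,
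\begin{align}
\alpha(H\up\cup H\dn\cup P_k\cup\overline{P_k})&=O(n),\label{linear}\\
\alpha\bigl(H\up\cup(H')\dn\cup P\bigr),\quad\alpha\bigl(H\up\cup(H')\dn\cup\overline P\bigr)&\le(2n+1)^k.\label{poly}
\end{align}

\begin{lemma}\label{lem:alpha}
We have $\alpha(G_1)\le4^\omega(2m+1)$ and $\alpha(G_2)\le2m+\omega^2$.
\end{lemma}
\begin{proof}
Let $X$ be independent in $G_1$ or $G_2$. As above, every vertex has fewer than $m$ classes on each side. Suppose that some $v$ has $\omega+1$ heavy left classes, and let $z$ be the least of their levels. Since $J_z$ is $K_\omega$-free, two of the other levels are nonadjacent in $J_z$, which produces an edge of $\mathcal P$. So there are at most $\omega$ heavy left classes. For $G_1$ the same holds on the right, and Lemma~\ref{lem:size} applies.

For $G_2$, start with $X$ and repeatedly split the current set into $X'<X''$. Discard $X''$ if $|X''|=1$, and discard $X'$ otherwise. The process ends at a vertex $v$, and the discarded sets are the classes of $v$. Suppose that $X'$ is discarded at level $z$. Since $X$ contains no edge of $\mathcal Q$, the set $X'$ is decreasing and its $|X'|-1$ levels form a clique in $J_z$. Hence $|X'|\le\omega$. Thus $v$ has at most $\omega$ classes of size between $2$ and $\omega$, and its other classes are singletons.
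\end{proof}

\section{Proofs of the Main Results}\label{s:main}
\subsection{The Erd\H{o}s--Hajnal function}
\begin{proof}[Proof of Theorem~\ref{thm:EH}]
With $\omega=61$, the graph $G_1$ has $2^{2^{\Omega(m\log m)}}$ vertices. By Lemmas~\ref{lem:six} and~\ref{lem:alpha}, it is $H_4$-free and has independence number $O(m)$. This proves the case $k=5$.

With $\omega=\lfloor\sqrt m\rfloor$, the graph $G_2$ is weakly free, has $\twr_3(\Omega(m^{3/2}\log m))$ vertices, and satisfies $\alpha(G_2)\le3m$. Apply Lemma~\ref{lem:weak} to it $k-5$ times; each output is in particular weakly free. Every step adds one exponential and, by \eqref{linear}, multiplies the independence number by at most a constant. Take $m=\lfloor cn\rfloor$ for a small constant $c$.
\end{proof}

\subsection{Forbidden families and tight cycles}
\begin{proof}[Proof of Theorem~\ref{thm:H}]
Apply Lemma~\ref{lem:pal} with $s=r$ and $j=r+1$, so that $\gamma=(r+1)/\binom kr$. In a copy of $F\in\mathcal H_{k,r}$, any two edges are joined by an $(r+1)$-walk. As in~\cite{BHLW}, the connectedness of $\Gamma_r(F;v)$ then gives $v$ the same position in all edges that contain it. The positions form a $k$-partition of $F$, a contradiction.
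\end{proof}

Lemma~\ref{lem:faces} fails for $k=5$, so this uniformity needs a separate step.

\begin{lemma}\label{lem:five}
For $s\in\{1,2,3\}$ and $x\in\{0,1\}$, there is an $(s+1,2)$-rigid $5$-graph of parity $x$ with $\twr_3(n^{\Omega(1)})$ vertices and independence number less than $n$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:pal} gives an $(s,1)$-rigid $4$-graph with singleton layers and $\alpha<n$ on $N=2^{n^{\Omega(1)}}$ vertices. We may assume that $N\le2^n$. Color the pairs by a random map $\phi$ to $[6]$, and let $H$ consist of those edges whose six pairs, in lexicographic order, have colors $1,\dots,6$. Every $n^6$-set spans at least $n^{20}$ of the original edges, and hence $\Omega(n^8)$ edges with no common pair. Since $N^{n^6}\le2^{n^7}$, some $\phi$ gives $\alpha(H)<n^6$.

Let $P^*\subseteq P_5$ consist of the sets whose classes have levels $z<y<w$ with $\phi(zy)=\phi(zw)$. The monotone faces of such a set have levels $z,y,w$, and this triple lies in no edge of $H$. So $H\up$, $H\dn$ and $P^*$ have no common faces. By Lemma~\ref{lem:lift}, their union is $(s+1,2)$-rigid of parity $1$, and its mirror has parity $0$. In an independent set, no vertex has eight heavy left classes, by the pigeonhole principle. Lemma~\ref{lem:size} bounds the independence number by $(2n^6+1)^8$, and rescaling $n$ finishes the proof.
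\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
By Lemma~\ref{lem:notwist}, it suffices to find an $(s,h)$-rigid $k$-graph of the stated order with $\alpha<n$. Put $k_0=k-h+1$ and $s_0=s-h+1$. Lemma~\ref{lem:pal}, with $j=k_0-1$, gives an $(s_0,1)$-rigid $k_0$-graph on $2^{\Omega(n^\theta)}$ vertices, where $\theta=\min\{k_0-2,\,s_0(1-1/k_0)\}$. This settles $h=1$.

If $k_0\ge5$, pass $h-1$ times from $H$ to $H\up\cup H\dn\cup P\cup\overline P$, where $P$ is the pattern $P_i$ of the new uniformity $i$. By Lemmas~\ref{lem:faces} and~\ref{lem:lift}, each step raises both rigidity parameters by one. By \eqref{linear}, it multiplies the independence number by at most a constant. If $k_0=4$ and $h\ge2$, start from Lemma~\ref{lem:five} and take $h-2$ such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We claim that for each $k\ge5$ and $x\in\{0,1\}$ there is a layered $k$-graph of parity $x$ with $\twr_{k-2}(n^{\Omega(1)})$ vertices and $\alpha<n$. The theorem then follows from Lemma~\ref{lem:nocycle}. The case $k=5$ is Lemma~\ref{lem:five}.

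For $k\ge6$, take $(k-1)$-graphs $H$ and $H'$ on the same vertex set, of parities $x$ and $k-x$. By Lemma~\ref{lem:lift}, both $H\up$ and $(H')\dn$ have parity $x$. For even $k$, the graphs $P_k$ and $P_k'$ have parities $0$ and $1$. For odd $k$, the graphs $\overline{P_k}$ and $P_k$ have parities $0$ and $1$. Add the one of parity $x$ to $H\up\cup(H')\dn$. Lemma~\ref{lem:faces} and \eqref{poly} complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minus}]
Put $r=k-d-1$. By \eqref{shift}, $F$ contains an $(r,1)$-twist, so Theorem~\ref{thm:twist} gives (i). For (ii), apply Lemma~\ref{lem:nominus} to the $(r,k-2d-5)$-rigid graph built in the proof of Theorem~\ref{thm:twist}, for which $\theta\ge1$.

In (iii), the arcs $i+\ell\to i$, $i\in[r]$, form a path in $\mathbb Z_k$. So $F$ contains an $(r,r)$-twist with $r\le k-3$, and Theorem~\ref{thm:twist} gives the lower bound.

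For the upper bound, take a $(k-1,r)$-twist $e_0,\dots,e_{r+1}$ in $H_{r+2}$, with transport $\sigma$. Name the vertices of $e_0$ as $a_i$, $i\in\mathbb Z_k$, so that $\sigma(a_{i+\ell})=a_i$ for $i\in[r]$. Write down $a_1,\dots,a_k$, then the transported orderings of $e_1,\dots,e_{r+1}$, and then repeat the last ordering. Any $k$ consecutive terms form an edge, and the $t$th term is $\sigma(a_t)$ for $t>(r+1)k$. As $\ell\ge k^2$, term $\ell+i$ equals term $i$ for all $i\in[r]$. Hence $F$ lies in a blow-up of $H_{r+2}$. Lemma~\ref{lem:blow} and \eqref{upper} give $r_k(F,n)\le\twr_{k-d}(O(n^d\log n))$.
\end{proof}

\section*{Remarks}
One would most like to know whether \eqref{upper} is sharp for all $3\le t\le k$. We have neither proved nor disproved this. For $t=k-1$, the top of the tower in Theorem~\ref{thm:EH} is smaller than that in \eqref{upper} by a factor $\sqrt n$ when $k\ge6$, and by a factor $n$ when $k=5$. The case $t=k\ge4$ of Conjecture~\ref{conj} remains open; it would follow, apart from the power of $n$, from Theorem~\ref{thm:twist} with $h=k-2$. We also do not know whether the tower height for long tight cycles is $k-2$ or $k-1$, or whether the exponent in Theorem~\ref{thm:H} is optimal.

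Theorem~\ref{thm:H} does not extend in general to the three-edge families $\mathcal F_{k,r}$ of~\cite{BHLW}. A member of $\mathcal F_{k,2}$ lies in the half-graph, whose Ramsey number is $2^{\Theta(n\log n)}$~\cite{BHLW,MP}.

\end{document}
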